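\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@theorem\makeatother
\newcommand{\un}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\To}{\longrightarrow}

\begin{document}
\centerline{\Large\bf Rates of growth}
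\vspace{.2cm}
\centerline{\Large\bf of cohomological Mackey functors}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize\noindent{\bf Abstract:} Let $k$ be a field of characteristic $p>0$, and $G$ a finite group of sectional $p$-rank $r$. We show that the Betti numbers of a finitely generated cohomological Mackey functor for $G$ over $k$ are either $O(n^r)$ or $\Theta(\lambda^n)$, where $\lambda$ belongs to an explicit finite set depending only on $p$ and $r$. In particular, intermediate growth never occurs. We also find the exact maximal order of growth for every finite group, which refines Bouc's classification of poco groups.\par
For $p=2$ and $r\geq2$ the exponent $r$ is optimal, and the Poincar\'e series of a functor need not be rational.\medskip\par
\noindent{\bf AMS Subject Classification:} 16P90, 18G10, 18G15, 20J05.\par
\noindent{\bf Keywords:} Cohomological Mackey functor, Betti number, complexity, growth.\par}

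\section{Introduction}
Let $G$ be a finite group, $k$ a field of characteristic $p>0$, and $S$ a Sylow $p$-subgroup of $G$. Let $r$ be the sectional rank of $S$, i.e.\ the largest rank of an elementary abelian subquotient of $S$. For a finitely generated cohomological Mackey functor $M$ for $G$ over $k$, let $\beta_n(M)$ be the dimension of the $n$-th term of a minimal projective resolution of $M$. Bouc \cite[Theorem 1.1]{B} calls $G$ a \emph{poco group} when each of these sequences is polynomially bounded, and he proves that this happens exactly when $r\leq1$ if $p>2$, and $r\leq 2$ if $p=2$.

We determine the actual rates of growth. Set $\lambda_0=0$, and for $j\geq1$
$$\lambda_j=\sqrt{2^{j-1}-1}\quad\hbox{if }p=2,\qquad\qquad \lambda_j=\frac{1+\sqrt{4p^{j-1}-3}}{2}\quad\hbox{if }p>2.$$
Thus $G$ is a poco group if and only if $\lambda_r\leq 1$. There are three main results.

\begin{theorem}\label{main}
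Let $M$ be a finitely generated cohomological Mackey functor for $G$ over $k$. Then exactly one of the following holds:
\begin{enumerate}
\item $\beta_n(M)=O(n^r)$.
\item $\beta_n(M)=\Theta(\lambda_j^n)$, for some $j\leq r$ such that $\lambda_j>1$.
\end{enumerate}
Every such $j$ occurs. The first case holds if and only if the functors obtained from $M$ on the elementary abelian sections of $S$ all have bounded Betti numbers. In the second case, $\lambda_j$ is the largest of the rates of growth of these functors.
\end{theorem}

\begin{theorem}\label{groups}
Define $f_G$ by the following table, in which $(C_2)^2$ counts as a dihedral group:
\begin{center}
\begin{tabular}{l|c}
Sylow $p$-subgroup $S$&$f_G(n)$\\ \hline
of order at most $2$&$0$\\
cyclic of order at least $3$, or a dihedral $2$-group&$1$\\
any other $2$-group with a cyclic subgroup of index $2$&$n$\\
any other metacyclic $2$-group&$n^2$\\
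any other group&$\lambda_r^n$
\end{tabular}
\end{center}
Then $\beta_n(M)=O(f_G(n))$ for every $M$, and $\beta_n(M)=\Theta(f_G(n))$ for some $M$.

In the first four cases, every $M$ of infinite projective dimension satisfies $\beta_n(M)=\Theta(n^d)$ for some integer $d\geq0$, and all the values of $d$ allowed by the table occur.
\end{theorem}

\begin{theorem}\label{examples}
Let $p=2$.
\begin{enumerate}
\item If $G=(C_4)^r$, with $r\geq2$, there is a functor $M$ with $\beta_n(M)=\Theta(n^r)$.
\item If $G=(C_2)^6$, there is a functor $M$ for which $\sum_n\beta_n(M)t^n$ is not a rational function.
\end{enumerate}
\end{theorem}

So for $p=2$ the exponent in Theorem~\ref{main} cannot be lowered, and Betti numbers need not satisfy any linear recurrence. The key to Theorem~\ref{main} is that a closely related sequence does satisfy one, up to an error which is controlled by the proper sections of the group.

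\medskip
The numbers $\lambda_j$ already appear in the Poincar\'e series of the self extensions of one simple functor for $(C_p)^j$. This series was computed by Bouc \cite{B} for $p\leq3$, and by Bouc and Stancu \cite{BS} for all odd $p$. We use it to show that each rate occurs. Our recurrences come from the filtration of an induced functor which was introduced in \cite[Propositions 8.7, 10.1 and 11.1]{B}. The cyclic groups and $(C_2)^2$ were treated by Samy Modeliar (see \cite[Sections 9 and 10]{B}). The first line of the table is in \cite[Theorem 1.6]{BSW}, and the dihedral case follows from a theorem of Arnold on integral functors, in the form given in \cite[Theorem 1.7]{BSW}. To our knowledge, the absence of intermediate growth, the list of possible rates, the bound $O(n^r)$, and the last three lines of the table for arbitrary $G$ are new.

Two points are left open. When $G$ is not a poco group, we do not prove that a functor of polynomial growth has an exact order of growth $n^d$. And for odd $p$, we do not claim that the exponent $r$ is optimal.

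\medskip
The paper has two parts. Part I is devoted to Theorem~\ref{main}. Section~\ref{known} collects notation and known results, and Section~\ref{reduction} reduces the problem to extensions by a single simple functor. Elementary abelian groups are handled in Section~\ref{elemab}, the other $p$-groups in Section~\ref{pgroups}, and the proof is completed in Section~\ref{proof}. In Part II, Theorem~\ref{groups} is proved in Section~\ref{poco}, and the two examples of Theorem~\ref{examples} are built in Sections~\ref{sharp} and~\ref{irrational}.

\vspace{.8cm}
\centerline{\Large\bf I - The possible rates of growth}

\section{Notation and known results}\label{known}
From now on, a \emph{functor for $G$} is a finitely generated cohomological Mackey functor for $G$ over $k$. These functors are the finitely generated modules over a finite dimensional algebra, whose bounded derived category is denoted by $\D(G)$. The dimension of $M$ is $\sum_{H\leq G}\dim_kM(H)$. If $V$ is a permutation $kG$-module, the fixed point functor $FP_V$ is projective, and $\Hom(FP_{k(G/H)},M)\cong M(H)$.

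\begin{notation}
For sequences $a$ and $b$ of non negative real numbers, write $a\preceq b$ if there are constants $C$ and $w$ such that $a_n\leq C\sum_{|i|\leq w}b_{n+i}$ for all large $n$. Write $a\approx b$ if $a\preceq b$ and $b\preceq a$.
\end{notation}
When $b_n=n^d$ or $b_n=\lambda^n$, the relation $a\preceq b$ just means $a_n=O(b_n)$. For $\lambda=0$, it means that $a$ is eventually zero.

\begin{lemma}\label{theta}
Let $f(n)=n^d$ with $d\geq0$, or $f(n)=\lambda^n$ with $\lambda\geq1$. If $\beta(M)\approx f$, then $\beta_n(M)=\Theta(f(n))$.
\end{lemma}
\begin{proof}
Each term of a minimal resolution is the projective cover of a subobject of the previous one, so $\beta_{n+1}(M)\leq C'\beta_n(M)$ for some constant $C'$. Hence $f(n+w)\leq C\sum_{i=0}^{2w}\beta_{n+i}(M)=O(\beta_n(M))$. The upper bound is clear.
\end{proof}

A \emph{section} of $G$ is a pair $(B,A)$ of subgroups with $A\trianglelefteq B$. We refer to it by its quotient $P=B/A$, and call it \emph{proper} if $(B,A)\neq(G,\un)$. A functor $M$ for $G$ gives a functor $M_P$ for $P$, with $M_P(K/A)=M(K)$. By \cite[Section 3]{B}, the exact functor $M\mapsto M_P$ has an exact left adjoint $\Ind_B^G\imath_{B/A}^B$ and an exact right adjoint $\Ind_B^G\jmath_{B/A}^B$, and these adjunctions extend to $\Ext$ groups. Both $\imath_{B/A}^BN$ and $\jmath_{B/A}^BN$ take the value $N(KA/A)$ at $K$. For $\imath$, restrictions are those of $N$, and the transfer from $K$ to $L$ is multiplied by $|L\cap A:K\cap A|$. For $\jmath$, the roles of restrictions and transfers are exchanged.

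\begin{lemma}\label{sections}
Let $M$ be a functor for $G$, and $N$ a functor for a section $P=B/A$. Then
$$\beta(M_P)\preceq\beta(M),\qquad\beta(\Ind_B^G\imath_{B/A}^BN)\approx\beta(N),\qquad\beta(\Res_S^GM)\approx\beta(M).$$
\end{lemma}
\begin{proof}
This is the argument of \cite[Section 4]{B}. The functors $M\mapsto M_P$ and $\Ind_B^G\imath_{B/A}^B$ are exact, preserve projectives, and multiply dimensions by a bounded factor. So they do not increase $\beta$, in the sense of $\preceq$. Moreover $N$ is a direct summand of $(\Ind_B^G\imath_{B/A}^BN)_P$, and $M$ is a direct summand of $\Ind_S^G\Res_S^GM$.
\end{proof}

Suppose now that $G$ is a $p$-group. The simple functors $S_Q=S_Q^G$ are indexed by the conjugacy classes of subgroups $Q$ of $G$. The value of $S_Q$ is $k$ at the conjugates of $Q$, and zero elsewhere, and $S_Q^G\cong\Ind_{N_G(Q)}^GS_Q^{N_G(Q)}$. If $Y\leq Q$ is a central subgroup of order $p$ of $G$, then by \cite[Proposition 8.5]{B} there are exact sequences
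\begin{equation}\label{iota}
0\To\bigoplus_XS_X\To\imath_{G/Y}^G(S_{Q/Y}^{G/Y})\To S_Q\To0,
\end{equation}
\begin{equation}\label{jota}
0\To S_Q\To\jmath_{G/Y}^G(S_{Q/Y}^{G/Y})\To\bigoplus_XS_X\To0,
\end{equation}
where $X$ runs through the complements of $Y$ in $Q$, up to $N_G(Q)$-conjugation.

Finally, for $G=(C_p)^m$, the Poincar\'e series of $\Ext^*(S_\un,S_\un)$ is
\begin{equation}\label{series}
\prod_{i=0}^{m-1}\frac1{1-(2^i-1)t^2}\quad\hbox{if }p=2,\qquad\prod_{i=0}^{m-1}\frac1{1-t-(p^i-1)t^2}\quad\hbox{if }p>2,
\end{equation}
by \cite[Theorem 1.2]{B} and \cite[Proposition 1.4]{BS}.

\section{Reduction to the functor $S_\un$}\label{reduction}
In Sections~\ref{reduction} to~\ref{pgroups}, the group $G$ is a $p$-group, and $M$ is a functor for $G$.

\begin{notation}
For $N$ in $\D(G)$, set $e_n(M,N)=\dim_k\Hom_{\D(G)}(M,N[n])$. Set also
$$e(M)=e(M,S_\un^G),\qquad\beta'(M)=\sum_{P\ {\rm proper}}\beta(M_P).$$
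Let $\N$ be the thick subcategory of $\D(G)$ generated by the functors $\Ind_B^G\jmath_{B/A}^BN$, where $B/A$ is a proper section and $N$ is a functor for $B/A$.
\end{notation}
In particular $\N$ contains the functors induced from proper subgroups. So it contains $S_Q$ whenever $Q$ is not normal in $G$.

\begin{lemma}\label{error}
Let $b$ be a sequence, and $\T$ a thick subcategory of $\D(G)$ generated by objects $N$ such that $e(M,N)\preceq b$. If $N_1$ and $N_2$ are isomorphic in the Verdier quotient $\D(G)/\T$, then
$$|e(M,N_1)-e(M,N_2)|\preceq b.$$
This applies to $\T=\N$ and $b=\beta'(M)$.
\end{lemma}
\begin{proof}
The objects $N$ with $e(M,N)\preceq b$ form a thick subcategory, which therefore contains $\T$. If a morphism $N_1\to N_2$ has cone $C$, then
$$|e_n(M,N_1)-e_n(M,N_2)|\leq e_{n-1}(M,C)+e_n(M,C).$$
An isomorphism in the quotient is a roof of two morphisms with cones in $\T$, so the first assertion follows. For the second one, adjunction gives $e(M,\Ind_B^G\jmath_{B/A}^BN)=e(M_{B/A},N)\preceq\beta(M_{B/A})$.
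\end{proof}

\begin{proposition}\label{split}
One has $\beta(M)\approx e(M)+\beta'(M)$.
\end{proposition}
\begin{proof}
The multiplicity of the projective cover of $S_Q$ in degree $n$ of a minimal resolution of $M$ is $e_n(M,S_Q)$. Hence $\beta(M)\approx\sum_Qe(M,S_Q)$. With Lemma~\ref{sections}, this gives $e(M)+\beta'(M)\preceq\beta(M)$.

For the converse, it is enough to check that each $S_Q$ lies in the thick subcategory generated by $\N$ and $S_\un$. This is clear if $Q$ is trivial, or not normal. Otherwise $Q$ contains a central subgroup of order $p$ of $G$, and the claim follows from (\ref{jota}) by induction on $|Q|$.
\end{proof}

\begin{notation}\label{I}
Let $H$ be a subgroup of index $p$ of $G$, and $\K$ the set of its complements. Choose $g\in G-H$, and identify $k(G/H)$ with $k[x]/(x^p)$, where $x=g-1$. Set $I=\Ind_H^GS_\un^H$, so that
$$I(K)=\bigoplus_{u\in[H\backslash G/K]}S_\un^H(H\cap{}^uK).$$
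Thus $I(\un)=k[x]/(x^p)$, and $I(X)=k$ for $X\in\K$, and all other values are zero. For $X\in\K$, the transfer $I(\un)\to I(X)$ is the augmentation, with kernel $(x)$. The restriction $I(X)\to I(\un)$ has image $(x^{p-1})$.

For $0\leq i\leq p-1$, let $L_i$ be the subfunctor of $I$ whose value is the ideal $(x^{p-i})$ at $\un$, and zero elsewhere. In particular $L_0=0$ and $L_1\cong S_\un$. A functor which vanishes at all non trivial subgroups is determined by its value at $\un$. So $L_i$ is the only such functor with value $k[x]/(x^i)$.
\end{notation}

\section{Elementary abelian $p$-groups}\label{elemab}
In this section $G=(C_p)^m$. If $m\geq1$, set $q=p^{m-1}$.

\begin{proposition}\label{recurrence}
Let $m\geq1$. Then in $\D(G)/\N$
$$S_\un[2]\cong S_\un^{\oplus(q-1)}\quad\hbox{if }p=2,\qquad S_\un[2]\cong S_\un^{\oplus q}\oplus S_\un[-1]^{\oplus(q-1)}\quad\hbox{if }p>2.$$
\end{proposition}
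\begin{proof}
Use Notation~\ref{I}. The set $\K$ has $q$ elements. Fix one of them, say $T$. Let $R$ be the subfunctor of $I$ given by
$$R(\un)=(x),\qquad R(T)=0,\qquad R(X)=I(X)\quad\hbox{for }X\in\K-\{T\}.$$
The only non zero values of $I/R$ are one dimensional, at $\un$ and $T$, and the transfer between them is bijective. So $I/R\cong\jmath_{G/T}^G(S_\un^{G/T})$. Both $I$ and $I/R$ lie in $\N$, hence so does $R$.

Let $1\leq i\leq p-1$. The transfers from $\un$ to the elements of $\K$ vanish on $R(\un)$, and the restrictions from these subgroups take their values in $L_i(\un)$. Therefore
$$R/L_i\cong L_{p-1-i}\oplus\bigoplus_{X\in\K-\{T\}}S_X.$$
Now pass to $\D(G)/\N$. There $R/L_i\cong L_i[1]$, and $S_X\cong S_\un[-1]$ by (\ref{jota}) applied to $Q=Y=X$. Thus
$$L_i[1]\cong L_{p-1-i}\oplus S_\un[-1]^{\oplus(q-1)}.$$
If $p=2$, take $i=1$ and shift by $1$. If $p>2$, the cases $i=1$ and $i=p-2$ give in turn
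$$S_\un[2]\cong L_{p-2}[1]\oplus S_\un^{\oplus(q-1)}\cong S_\un\oplus S_\un[-1]^{\oplus(q-1)}\oplus S_\un^{\oplus(q-1)}.\qedhere$$
\end{proof}

\begin{theorem}\label{elementary}
For any functor $M$ for $(C_p)^m$, there is an integer $j\leq m$ such that $\beta(M)\approx\lambda_j^n$. If $M$ is simple, one can take $j=m$.
\end{theorem}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. By the induction hypothesis $\beta'(M)\approx\kappa^n$, where $\kappa=\lambda_j$ for some $j<m$. Write $\lambda=\lambda_m$ and $e_n=e_n(M)$, and set
$$f_n=\begin{cases}e_{n+1}+\lambda e_n&\hbox{if }p=2,\\ e_{n+1}+\lambda e_n+(\lambda-1)e_{n-1}&\hbox{if }p>2.\end{cases}$$
The coefficients are non negative, so $f\approx e(M)$. Since $\lambda^2=q-1$ if $p=2$, and $\lambda^2-\lambda=q-1$ if $p>2$,
$$f_{n+1}-\lambda f_n=\begin{cases}e_{n+2}-(q-1)e_n&\hbox{if }p=2,\\ e_{n+2}-qe_n-(q-1)e_{n-1}&\hbox{if }p>2.\end{cases}$$
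By Proposition~\ref{recurrence} and Lemma~\ref{error}, it follows that
$$f_{n+1}-\lambda f_n=O(\kappa^n).$$
If $\lambda=0$, then $\kappa=0$ and $f$ is eventually zero. Otherwise $\kappa<\lambda$, and the differences of the sequence $f_n/\lambda^n$ are $O((\kappa/\lambda)^n)$. This sequence has a limit $c\geq0$, and $f_n=c\lambda^n+O(\kappa^n)$. By Proposition~\ref{split}, we get $\beta(M)\approx\lambda^n$ if $c>0$, and $\beta(M)\approx\kappa^n$ if $c=0$.

For the last assertion, all the factors in (\ref{series}) have non negative coefficients, and those of the last factor are $\approx\lambda_m^n$. Hence $\lambda_m^n\preceq e(S_\un)$. Let $Q\neq\un$, and let $Y\leq Q$ have order $p$. As $(S_\un)_{G/Y}=0$, adjunction and (\ref{iota}) give
\begin{equation}\label{shift}
\Ext^n(S_Q,S_\un)\cong\bigoplus_X\Ext^{n-1}(S_X,S_\un),
\end{equation}
where the sum, over the complements of $Y$ in $Q$, is not empty. By induction on $|Q|$, it follows that $\lambda_m^n\preceq e(S_Q)\preceq\beta(S_Q)$.
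\end{proof}

\section{Other $p$-groups}\label{pgroups}
In this section $Z=\Omega_1Z(G)$ is the largest central elementary abelian subgroup of $G$. It meets every non trivial normal subgroup of $G$.

\begin{proposition}\label{periodic}
If $G$ is not elementary abelian, then
$$|e_{n+2}(M)-e_n(M)|\preceq\sum_{Z\leq B<G}\beta(\Res_B^GM).$$
\end{proposition}
\begin{proof}
Let $\T$ be the thick subcategory generated by the functors induced from proper subgroups containing $Z$. By adjunction and Lemma~\ref{error}, it suffices to show that $S_\un[2]\cong S_\un$ in $\D(G)/\T$.

Since $Z\neq G$, we can choose $H\geq Z$ in Notation~\ref{I}. Then $I\in\T$. No element $X$ of $\K$ is central, so $N_G(X)=C_G(X)$ is a proper subgroup containing $Z$, and $S_X\in\T$. For $1\leq i\leq p-1$, the values of $I/L_i$ at the elements of $\K$ form a subfunctor. Its composition factors are the functors $S_X$, and the quotient is isomorphic to $L_{p-i}$. So $L_i[1]\cong I/L_i\cong L_{p-i}$ modulo $\T$, and $L_1[2]\cong L_{p-1}[1]\cong L_1$.
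\end{proof}

Each use of this proposition may raise the degree of a polynomial bound by one. To get a bound in terms of the sectional rank, a further reduction is needed. Recall that $G$ has \emph{$p$-class at most $2$} if $G/Z$ is elementary abelian.

\begin{proposition}\label{carlson}
If $G/Z$ is not elementary abelian, then $S_\un^G\in\N$.
\end{proposition}
\begin{proof}
Let $\mathcal{C}$ be the class of functors which vanish at every subgroup $K$ with $K\cap Z\neq\un$. It is closed under subquotients. If an object of $\mathcal{C}$ vanishes at $\un$, then its composition factors are indexed by non normal subgroups, so it lies in $\N$. Hence a morphism in $\mathcal{C}$ which is bijective at $\un$ becomes invertible in $\D(G)/\N$.

For a finitely generated $k(G/Z)$-module $V$, let $F(V)$ be the subfunctor of $FP_V$ generated by its value at $\un$, so $F(V)(K)=\Tr_\un^K(V)$. Then $F$ is additive, $F(V)\in\mathcal{C}$, and $F(k)\cong S_\un^G$. If $V'$ is a submodule of $V$, the morphism $F(V)/F(V')\to F(V/V')$ is bijective at $\un$. So the class $\mathcal{V}$ of modules $V$ with $F(V)\in\N$ is closed under extensions and direct summands.

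Let $Z\leq E<G$, and $N=\Ind_E^GS_\un^E$. Then $N$ lies in $\mathcal{C}$ and in $\N$, and $N(\un)=k(G/E)$. Let $N'$ be the subfunctor generated by $N(\un)$. Restriction to $\un$ defines a morphism $N'\to F(k(G/E))$. This morphism and the inclusion $N'\to N$ are bijective at $\un$. Hence $k(G/E)\in\mathcal{V}$.

By a theorem of Carlson \cite{C}, the trivial module for a finite group is a direct summand of a finitely generated module which has a filtration by modules induced from elementary abelian $p$-subgroups. Apply this to $G/Z$, whose elementary abelian subgroups $E/Z$ are all proper. A module induced from $E/Z$ is filtered by copies of $k(G/E)$. It follows that $k\in\mathcal{V}$.
\end{proof}

\begin{corollary}\label{classtwo}
One has $\beta(M)\approx\sum_Pe(M_P)$, where $P$ runs through the sections of $G$ of $p$-class at most $2$.
\end{corollary}
\begin{proof}
If $G/Z$ is not elementary abelian, then $e(M)\preceq\beta'(M)$, by Proposition~\ref{carlson} and Lemma~\ref{error}. The result follows from Proposition~\ref{split}, by induction on $|G|$.
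\end{proof}

\begin{remark}
Corollary~\ref{classtwo} is modelled on the theorem of Alperin and Evens \cite{AE} for group algebras. Elementary abelian sections would not be enough here: by Theorem~\ref{groups}, Betti numbers can be unbounded for $Q_8$, although they are bounded for each of its proper sections.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{proof}
By Lemma~\ref{sections}, we can assume that $G=S$. By Theorem~\ref{elementary}, for each elementary abelian section $E$ of $G$ there is an integer $j(E)\leq r$ such that $\beta(M_E)\approx\lambda_{j(E)}^n$. Let $\lambda$ be the largest of the numbers $\lambda_{j(E)}$. Then $\lambda^n\preceq\beta(M)$, by Lemma~\ref{sections}.

\medskip\noindent$\bullet$ Suppose that $\lambda>1$. We show that $\beta(M_P)\preceq\lambda^n$ for every section $P$, by induction on $|P|$. This holds if $P$ is elementary abelian. Otherwise $\beta'(M_P)\preceq\lambda^n$ by induction, and Proposition~\ref{periodic} gives
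$$e_{n+2}(M_P)\leq e_n(M_P)+O(\lambda^n).$$
Summing a geometric series yields $e(M_P)\preceq\lambda^n$, and Proposition~\ref{split} completes the induction. So $\beta(M)\approx\lambda^n$, and $\beta_n(M)=\Theta(\lambda^n)$ by Lemma~\ref{theta}.

\medskip\noindent$\bullet$ Suppose that $\lambda\leq1$, i.e.\ that all the sequences $\beta(M_E)$ are bounded. For a $p$-group $P$, define $\delta(P)$ by $|P:\Omega_1Z(P)|=p^{\delta(P)}$. Then $\delta(P')\leq\delta(P)$ for any section $P'$ of $P$, and $\delta(B)\leq\delta(P)-1$ if $\Omega_1Z(P)\leq B<P$.

We show that $\beta(M_P)\preceq n^{\delta(P)}$ for every section $P$, by induction on $|P|$. If $\delta(P)=0$, then $P$ is elementary abelian, and this is the assumption. Otherwise, the induction hypothesis and Proposition~\ref{periodic} give
$$\beta'(M_P)\preceq n^{\delta(P)},\qquad e_{n+2}(M_P)\leq e_n(M_P)+O(n^{\delta(P)-1}).$$
So $e(M_P)\preceq n^{\delta(P)}$, and Proposition~\ref{split} again completes the induction.

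If $P$ has $p$-class at most $2$, then $\delta(P)$ is the rank of an elementary abelian section of $G$, so $\delta(P)\leq r$. Hence $\beta_n(M)=O(n^r)$, by Corollary~\ref{classtwo}.

\medskip
Finally, for $j\leq r$, choose a section $B/A\cong(C_p)^j$. By Theorem~\ref{elementary} and Lemma~\ref{sections}, the functor $M=\Ind_B^G\imath_{B/A}^B(S_\un^{B/A})$ satisfies $\beta(M)\approx\lambda_j^n$.\qed

\begin{corollary}
Let $Q$ be a subgroup of a $p$-group $G$, and let $s$ be the largest rank of an elementary abelian section $B/A$ with $A\leq Q\leq B$. Then $\beta_n(S_Q^G)=\Theta(\lambda_s^n)$ if $\lambda_s>1$, and $S_Q^G$ has polynomial growth otherwise.
\end{corollary}
\begin{proof}
The functor $(S_Q^G)_{B/A}$ is a direct sum of simple functors \cite[Section 6]{B}. It is non zero if and only if a conjugate of $Q$ lies between $A$ and $B$. Apply Theorems~\ref{elementary} and~\ref{main}.
\end{proof}

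\vspace{.8cm}
\centerline{\Large\bf II - Poco groups, and examples}

\section{The complexity of poco groups}\label{poco}
Until the proof of Theorem~\ref{groups}, we assume that $p=2$. For a $2$-group $B$, set $U_B=\Ext^*(S_\un^B,S_\un^B)$. If $M$ is a functor for $B$, then $\Ext^*(M,S_\un^B)$ is a graded left $U_B$-module.

\begin{proposition}\label{noetherian}
Let $P\neq\un$ be a $2$-group of $2$-class at most $2$ and sectional rank at most $2$, not isomorphic to $D_8$. Then $U_P$ is a polynomial ring in $\log_2|P|-1$ variables of degree $1$ or $2$. Moreover $\Ext^*(M,S_\un^P)$ is a finitely generated $U_P$-module, for any functor $M$ for $P$.
\end{proposition}
\begin{proof}
Let $Z=\Omega_1Z(P)$. If $|Z|=4$, then $Z$ contains all the involutions of $P$, as $P$ has no subgroup $(C_2)^3$. If $|Z|=2$, then $|P|\leq8$, so $P$ is $C_2$, $C_4$ or $Q_8$, and the same conclusion holds.

Let $Z\leq B\leq P$. A subgroup $H$ of index $2$ of $B$ which contains $Z$ has no complement in $B$. So by Notation~\ref{I}, the unit and counit of adjunction form an exact sequence
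\begin{equation}\label{gysin}
0\To S_\un^B\To\Ind_H^GS_\un^H\big|_{G=B}\To S_\un^B\To0.
\end{equation}
Let $\tau_H\in U_B^1$ be its class. We claim that $\tau_H$ is central in $U_B$. For a complex $N$, let $C(N)$ be the cone of the unit $N\to\Ind_H^B\Res_H^BN$. The composition of unit and counit is multiplication by $|B:H|=0$ \cite[Lemma 4.3]{B}. So there are natural transformations $a:C(N)\to N[1]$ and $b:C(N)\to N$ of functors on $\D(B)$, compatible with shifts. For $N=S_\un^B$, the morphism $b$ is invertible, and $\tau_H=ab^{-1}$. The claim follows by naturality.

If $|Z|=4$, fix $X<Z$ of order $2$. Let $\gamma\in U_B^2$ be the class obtained by splicing (\ref{iota}) and (\ref{jota}), for the group $B$ and $Q=Y=X$. The explicit values of $\imath$ and $\jmath$ show that $\gamma$ restricts to the class of the same name for any subgroup of $B$ containing $Z$.

We prove by induction on $|B:Z|$ that the proposition holds for $B$, and that the variables can be taken to be $\log_2|B:Z|$ of the classes $\tau_H$, together with $\gamma$ if $|Z|=4$.

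For $B=Z$, the ring $U_Z$ is $k$ or $k[\gamma]$, by \cite[Theorems 1.2 and 1.3]{B}. By (\ref{shift}), each module $\Ext^*(S_Q,S_\un)$ is finitely generated. As $U_Z$ is noetherian, the same holds for any $M$, by induction on its length.

For $B>Z$, choose $H$ as above. The sequence (\ref{gysin}) gives an exact sequence
$$\Ext^{n-1}(M,S_\un^B)\stackrel{\tau_H}{\To}\Ext^n(M,S_\un^B)\stackrel{\rm res}{\To}\Ext^n(\Res_H^BM,S_\un^H)\To\Ext^n(M,S_\un^B)\stackrel{\tau_H}{\To}$$
Since $B/Z$ is elementary abelian, any subgroup $H'\geq Z$ of index $2$ of $H$ is equal to $H\cap B'$, for some $B'$ of index $2$ in $B$. Then $\tau_{B'}$ restricts to $\tau_{H'}$. Hence the restriction $U_B\to U_H$ is surjective.

Taking $M=S_\un^B$, we see that $\tau_H$ is not a zero divisor, and that $U_B/\tau_HU_B\cong U_H$. So $U_B$ is generated by $\tau_H$ and the above lifts of the variables of $U_H$. These elements commute, because all but at most one of them are central. Comparing Poincar\'e series shows that they are algebraically independent.

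For any $M$, the quotient of $\Ext^*(M,S_\un^B)$ by the image of $\tau_H$ embeds in $\Ext^*(\Res_H^BM,S_\un^H)$, which is a noetherian $U_B$-module. So $\Ext^*(M,S_\un^B)$ is finitely generated, by the graded Nakayama lemma.
\end{proof}

\begin{lemma}\label{dihedral}
Every functor for $D_8$ has bounded Betti numbers.
\end{lemma}
\begin{proof}
The cohomological Mackey algebra $A$ of $D_8$ over $\mathbb{Z}$ is $\mathbb{Z}$-free, and it has finite global dimension by \cite[Theorem 1.7]{BSW}. For modules $M$ and $N$ over $\bar A=A/2A$, the change of rings sequence
$$\Ext_A^n(M,N)\To\Ext_{\bar A}^{n-1}(M,N)\To\Ext_{\bar A}^{n+1}(M,N)\To\Ext_A^{n+1}(M,N)$$
shows that $\Ext^n_{\bar A}(M,N)$ is eventually periodic. The simple functors are defined over $\mathbb{F}_2$, so their Betti numbers over $k$ are bounded. The general case follows by induction on the length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
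By Lemma~\ref{sections}, we can assume that $G=S$. The minimal non metacyclic $2$-groups need three generators \cite[Theorem 3.2]{Bl}, so a $2$-group is metacyclic if and only if $r\leq2$. The last line of the table is therefore the case $\lambda_r>1$, which is covered by Theorem~\ref{main}. If $p$ is odd and $G\neq\un$ is cyclic, then minimal resolutions are eventually periodic, and that of $S_\un$ is infinite \cite[Section 9]{B}. The case $|G|\leq2$ is \cite[Theorem 1.6]{BSW}.

It remains to consider a $2$-group $G$ with $r\leq2$ and $|G|\geq4$. Let $2^c$ be the largest order of a section of $G$ which has $2$-class at most $2$ and is not isomorphic to $D_8$. Then $2\leq c\leq4$.

Let $P\neq\un$ be any section with these two properties. By Proposition~\ref{noetherian} and the Hilbert--Serre theorem, the sequence $e(M_P)$ is eventually zero, or $e(M_P)\approx n^d$ for an integer $d$ with $0\leq d\leq\log_2|P|-2$. By Lemma~\ref{dihedral} and Corollary~\ref{classtwo}, it follows that $\beta(M)$ is bounded, or $\beta(M)\approx n^d$ with $1\leq d\leq c-2$. A bounded sequence of Betti numbers which is not eventually zero is $\Theta(1)$. So by Lemma~\ref{theta}, if $M$ has infinite projective dimension, then $\beta_n(M)=\Theta(n^d)$ for an integer $d$ with $0\leq d\leq c-2$.

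All these values occur. Indeed, take such a section $P$ of order $2^c$. The proof of Proposition~\ref{noetherian} shows that the involutions of $P$ are central, so a subgroup $P'$ of order $2^{d+2}$ of $P$ has the same two properties. Then $e(S_\un^{P'})\approx n^d$ by Proposition~\ref{noetherian}, and $\beta(S_\un^{P'})\approx n^d$ by the upper bound just proved. Now use Lemma~\ref{sections}.

We finally compute $c$, noting that a group of $2$-class at most $2$ has exponent at most $4$.

If $G$ is cyclic or dihedral, so are its sections, and $c=2$. Otherwise $G$ contains $C_4\times C_2$ or $Q_8$, by \cite[Lemma 6.1]{BSW}, so $c\geq3$. If moreover $G$ has a cyclic subgroup of index $2$, then its sections of exponent at most $4$ have order at most $8$, and $c=3$.

In the remaining case, write $G=\langle a\rangle\langle b\rangle$ with $\langle a\rangle$ normal. Both cyclic factors have index at least $4$. Hence $a$ has order at least $4$, and $\langle a\rangle\cap\langle b\rangle\leq\langle a^4\rangle$. So $G/\langle a^4\rangle$ is a semidirect product of $C_4$ by a cyclic group of order at least $4$, in which the image of $b^2$ is central. It has a quotient $C_4\times C_4$ or $C_4\rtimes C_4$. These two groups have $2$-class $2$, so $c=4$.
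\end{proof}

\section{A functor of growth $n^r$ for $(C_4)^r$}\label{sharp}
We prove Assertion 1 of Theorem~\ref{examples}. The construction adapts Tate's method of killing cycles by adjoining variables \cite{T}. As $p=2$, no signs are needed.

\begin{definition}
Let $A$ be an abelian $2$-group. Let $C(A)$ be the complex
$$C(A)=\bigoplus_JC_J,\qquad C_J=(kA)^{\langle J\rangle}\cong k(A/\langle J\rangle),$$
where $J$ runs through the sets of involutions of $A$, and $C_J$ has homological degree $|J|$. The differential $d$ is the sum of the inclusions $C_J\to C_{J-\{z\}}$, for $z\in J$. For an involution $z$, let $h_z$ be the operator which is multiplication by $1+z$ from $C_J$ to $C_{J\cup\{z\}}$ if $z\notin J$, and zero on $C_J$ if $z\in J$.
\end{definition}
The operators $h_z$ are $kA$-linear, they commute, and
$$h_z^2=0,\qquad dh_z+h_zd=1+z.$$
If $K\leq A$ contains an involution $z$, then $C_J^K=C_{J\cup\{z\}}^K$ for all $J$. So $C(A)^K$ is the cone of an identity map, and it is acyclic.

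Let $G=(C_4)^r$, with generators $g_1,\ldots,g_r$. Set $y_i=1+g_i$ and $z_i=g_i^2$, and let $Z=\langle z_1,\ldots,z_r\rangle$ and $V=\langle z_1,z_2\rangle$. The operator
$$\varepsilon=h_{z_1}+z_1h_{z_2}+h_{z_1z_2}$$
has square zero, and it commutes with $d$. Let $\Gamma(w)$ denote a divided power algebra on a variable $w$ of degree $2$, and let $\partial_w$ be the map $w^{(i)}\mapsto w^{(i-1)}$. For $V\leq A\leq G$, let $\tilde C(A)$ be the complex $C(A)\otimes\Gamma(w_0)$, with differential $d+\varepsilon\partial_{w_0}$. For $K\neq\un$, the complex $\tilde C(A)^K$ is filtered by shifts of $C(A)^K$, so it is acyclic.

\begin{lemma}\label{bounded}
The complex $\tilde C(Z)$ has bounded homology.
\end{lemma}
\begin{proof}
The terms of $C(V)$ have dimensions $4,6,3,1$, and its differentials have ranks $3,2,1$. So its homology is $k$ in degrees $0$ and $1$, and zero elsewhere. The components of a boundary of degree $1$ are $V$-invariant, so $\varepsilon(1)=(1+z_1,z_1+z_1z_2,1+z_1z_2)$ is not a boundary. Hence $\varepsilon$ induces an isomorphism $H_0\to H_1$. Filtering by the degree in $w_0$ shows that the homology of $\tilde C(V)$ is $k$, in degree $0$.

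Set $Y=kZ\otimes_{kV}\tilde C(V)$. For $E\leq Z$, the complex $Y^E$ is a direct sum of copies of $\tilde C(V)^{E\cap V}$, so it has bounded homology. Now filter $\tilde C(Z)$ by the cardinality of $J'=J-V$. This filtration is finite, and its quotients are finite direct sums of shifts of the complexes $Y^{\langle J'\rangle}$.
\end{proof}

Let $v_1,\ldots,v_r$ be exterior variables of degree $1$, and set
$$W=\tilde C(G)\otimes\Lambda(v_1,\ldots,v_r)\otimes\Gamma(w_1,\ldots,w_r),$$
$$D=d+\varepsilon\partial_{w_0}+\sum_{i=1}^r\big(y_i\partial_{v_i}+(y_iv_i+h_{z_i})\partial_{w_i}\big).$$
The relations above give $D^2=\sum_i(1+z_i+y_i^2)\partial_{w_i}=0$. So $W$ is a complex of finitely generated permutation $kG$-modules, with $\dim_kW_n=O(n^r)$.

\begin{lemma}\label{Wbounded}
For every $K\leq G$, the complex $W^K$ has bounded homology.
\end{lemma}
\begin{proof}
If $K\neq\un$, the filtration by the degree in the variables $v_i$ and $w_i$ shows that $W^K$ is acyclic. For $K=\un$, consider the commutative differential graded algebras
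$$R=k[x_1,\ldots,x_r]\otimes\Lambda(h_1,\ldots,h_r),\qquad dh_i=x_i,$$
$$R'=k[y_1,\ldots,y_r]\otimes\Lambda(h_1,\ldots,h_r,v_1,\ldots,v_r)\otimes\Gamma(w_1,\ldots,w_r),$$
where the $x_i$ and $y_i$ are now polynomial variables of degree $0$, and in $R'$
$$dh_i=y_i^2,\qquad dv_i=y_i,\qquad dw_i^{(l)}=(y_iv_i+h_i)w_i^{(l-1)}.$$
Embed $R$ in $R'$ by $x_i\mapsto y_i^2$. Let $R$ act on $\tilde C(Z)$ by $x_i\mapsto1+z_i$ and $h_i\mapsto h_{z_i}$. Since $kG\cong k[y]\otimes_{k[x]}kZ$, we have $W\cong R'\otimes_R\tilde C(Z)$.

The homology of $R$ is $k$. So is that of $R'$: with $h_i'=h_i+y_iv_i$, it is the tensor product of the complexes $k[y_i]\otimes\Lambda(v_i)$ and $\Lambda(h'_i)\otimes\Gamma(w_i)$. Moreover $R'$ is semi-free over $R$. Hence $R\to R'$ is a homotopy equivalence of differential graded $R$-modules, and $W$ has the same homology as $\tilde C(Z)$. Lemma~\ref{bounded} completes the proof.
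\end{proof}

By Lemma~\ref{Wbounded}, for $l$ large enough, the functors $FP_{W_n}$ with $n\geq l$ form a projective resolution of some functor $M$. In particular $\beta_n(M)=O(n^r)$.

Only the free summands of $W$, given by $J=\emptyset$, contribute to $\Hom(FP_W,S_\un)$. The components of $D$ between these summands are multiples of the $y_i$, which act by zero on $S_\un(\un)$. So $\Hom(FP_W,S_\un)$ has zero differential. For $n\geq1$, it follows that $e_n(M)$ is the coefficient of $t^{n+l}$ in $(1+t)^r/(1-t^2)^{r+1}$. Thus $e(M)\approx n^r$, and $\beta_n(M)=\Theta(n^r)$.\qed

\section{An irrational Poincar\'e series for $(C_2)^6$}\label{irrational}
We prove Assertion 2 of Theorem~\ref{examples}. The idea is to view a finitely presented algebra as a module over a tensor product of two free algebras. It was used for commutative Koszul algebras by Roos \cite{R}. The algebra which we need goes back to Shearer \cite{Sh}, and we include the computation of its Hilbert series.

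\begin{lemma}\label{shearer}
Let $\Lambda=k\langle a,b,c\rangle/(ac-ca,\ bc-aba,\ b^2a)$, where $a$ and $b$ have degree $2$, and $c$ has degree $4$. The Hilbert series of $\Lambda$ is not rational.
\end{lemma}
\begin{proof}
The rewriting rules $ac\to ca$ and $bc\to aba$ terminate and have no overlaps. So the algebra defined by the first two relations has a basis consisting of the elements $c^iw$, where $w$ is a word in $a$ and $b$. If $w$ contains $b$, then $wc$ is obtained from $w$ by replacing the last $b$ with $aba$. Also $bc^i=a^iba^i$. It follows that the ideal generated by $b^2a$ is spanned by the elements $c^iw$ such that $w$ has a factor $ba^nba^{n+1}$, for some $n\geq0$.

Hence $\Lambda$ has a basis consisting of the words $c^ia^{n_0}ba^{n_1}\cdots ba^{n_s}$ with $n_1\geq\cdots\geq n_s$. Its Hilbert series is
$$\frac1{(1-t^2)(1-t^4)}\prod_{m\geq1}\frac1{1-t^{2m}}.$$
This series has radius of convergence $1$, and its coefficients are not polynomially bounded. So it is not rational.
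\end{proof}

Let $G=(C_2)^6$, in additive notation, with basis $g_1,\ldots,g_6$. For $x\neq0$, let $\ell(x)$ be the least $i$ such that $x\in\langle g_1,\ldots,g_i\rangle$. By \cite[Theorem 1.3 and Section 13]{B}, the algebra $U=\Ext^*(S_\un,S_\un)$ has generators $\gamma_x$ of degree $2$, for $x\in G-\{0\}$. Its defining relations are some linear relations, together with
\begin{equation}\label{commute}
[\gamma_x,\gamma_y+\gamma_{x+y}]=0\qquad(x\neq y).
\end{equation}
The products $\gamma_{x_1}\cdots\gamma_{x_n}$ such that $x_i\notin\{0,g_1,\ldots,g_6\}$ and $\ell(x_1)\leq\cdots\leq\ell(x_n)$ form a basis of $U$. The Hilbert series $U(t)$ is rational, by (\ref{series}).

\begin{lemma}\label{module}
There are homogeneous elements $u_1,\ldots,u_6$ of $U$ such that the Hilbert series of $N=U/\sum_iUu_i$ is not rational.
\end{lemma}
\begin{proof}
Let $V=\langle g_1,g_2,g_3\rangle$. Let $\alpha_1,\alpha_2,\alpha_3$ be the elements $\gamma_x$, for $x=g_3+g_1$, $g_3+g_2$, $g_3+g_1+g_2$. Let $\alpha'_1,\alpha'_2,\alpha'_3$ be the sums of the $\gamma_y$ over the three cosets
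$$g_6+g_4+V,\qquad g_6+g_5+V,\qquad g_6+g_4+g_5+V.$$
For $x\in V-\{0\}$, each coset is a union of pairs $\{y,x+y\}$. So each $\alpha_i$ commutes with each $\alpha'_j$, by (\ref{commute}). The products of a word in the $\alpha_i$ by a word in the $\alpha'_j$ are sums of disjoint sets of basis elements. Hence these six elements generate a tensor product of two free algebras.

Set $a=\alpha_1$, $b=\alpha_2$ and $c=[\alpha_3,\alpha_1]$, and define $a',b',c'$ similarly. The leading words $\alpha_1$, $\alpha_2$ and $\alpha_3\alpha_1$ form a prefix code. So these six new elements generate a subalgebra
$$F\cong k\langle a,b,c\rangle\otimes k\langle a',b',c'\rangle.$$
The presentation of $U$ shows that it is the enveloping algebra of a Lie algebra, and $F$ is generated by elements of this Lie algebra. By the Poincar\'e--Birkhoff--Witt theorem, $U$ is a free graded right $F$-module.

Let $a,b,c$ act on $\Lambda$ by left multiplication, and $a',b',c'$ by the corresponding right multiplications. Then $\Lambda\cong F/\sum_iFu_i$, where $u_1,\ldots,u_6$ are $a-a'$, $b-b'$, $c-c'$, and the three relators of $\Lambda$. Thus $N\cong U\otimes_F\Lambda$, and $N(t)=\Lambda(t)U(t)/F(t)$. As $U(t)$ and $F(t)$ are rational, Lemma~\ref{shearer} gives the result.
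\end{proof}

Let $d_i$ be the degree of $u_i$, and define $M_0\in\D(G)$ by a triangle
$$M_0\To S_\un\stackrel{(u_i)}{\To}\bigoplus_iS_\un[d_i]\To M_0[1].$$
Applying $\Hom^*(-,S_\un)$ to the middle morphism gives a map of free $U$-modules with cokernel $N$. Its kernel has Hilbert series $N(t)+(\sum_it^{d_i}-1)U(t)$. By the long exact sequence, the series $E(t)=\sum_n\dim_k\Hom(M_0,S_\un[n])\,t^n$ is equal to
$$(1+t^{-1})N(t)+t^{-1}\Big(\sum_it^{d_i}-1\Big)U(t).$$
So $E(t)$ is not rational.

For any subgroup $Y$ of order $2$, we have $(M_0)_{G/Y}=0$. By adjunction and (\ref{jota}), if $Y\leq Q$, then
$$\Hom(M_0,S_Q[n])\cong\bigoplus_X\Hom(M_0,S_X[n-1]),$$
where $X$ runs through the complements of $Y$ in $Q$. By induction on $|Q|$, the generating series of the dimensions of these spaces is a positive multiple of $t^sE(t)$, where $s$ is the rank of $Q$.

The dimensions of the terms of a minimal projective resolution of $M_0$ therefore have generating series $\pi(t)E(t)$, where $\pi$ is a non zero polynomial. Since $M_0$ has bounded homology, a far enough tail of this resolution is the minimal resolution of a functor $M$. Up to a power of $t$ and finitely many terms, the series $\sum_n\beta_n(M)t^n$ is equal to $\pi(t)E(t)$. So it is not rational.\qed

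\end{document}
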